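\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
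\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An artificial boundary condition of infinite order for time-periodic flow past a translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three-dimensional time-periodic Navier--Stokes flow past a translating body is approximated by flows in the truncated domains $\Omega\cap B_R$. We introduce an explicit boundary condition on $\partial B_R$ whose error decays faster than every power of $R$. It is the same for all bodies and data, and it requires no computation outside $B_R$. The estimate holds for every bounded sequence of weak solutions with a regular limit. It needs no smallness, uniqueness or nondegeneracy, and it covers time-dependent flux and self-sustained oscillations of unknown period. Conversely, every nondegenerate regular flow is approximated at this rate. For steady flow past a rigid body, the estimate holds for all solutions at every Reynolds number.
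\end{abstract}

\noindent\textbf{MSC2020:} 35Q30, 76D05, 35B10, 35C20, 65N15\\
\textbf{Keywords:} Time-periodic flow, exterior domain, artificial boundary condition, truncation error, extrapolation, \L ojasiewicz inequality.

\tableofcontents

\section{Introduction}

Let a body move with constant velocity through a viscous liquid that fills an exterior domain $\Omega\subset\R^3$. The boundary $\Sigma$ is smooth and connected, and $0\notin\overline\Omega$. We choose units in which the viscosity is $1$ and the body has velocity $-e_1$, so that the Reynolds number is the size of the body. After a rescaling of time, a flow of frequency $\kappa>0$ is a function on $\T=\R/2\pi\Z$ that satisfies
\begin{equation}\label{ext}
\left\{\ \begin{aligned}
Lu+u\cdot\nabla u+\nabla p&=f,\quad \Div u=0 &&\text{in }\T\times\Omega,\\
u&=h&&\text{on }\T\times\Sigma,\\
u&\to0&&\text{as }|x|\to\infty,
\end{aligned}\right.
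\qquad L:=\kappa\partial_t-\Delta+\partial_1 .
\end{equation}
The data $f$ and $h$ are smooth and of any size, and $f$ has bounded support. The no-slip condition is the case $h=-e_1$.

To compute such a flow one replaces $\Omega$ by $\Omega_R=\Omega\cap B_R$ and imposes a condition on $\partial B_R$. Following the work of Deuring and Kra\v cmar \cite{DK} on steady flow, Eiter and Silvestre \cite{ES} imposed $\cB_R(v,p)=0$, where
\begin{equation}\label{bop}
\cB_R(v,p)=\hat x\cdot\nabla v-p\,\hat x-\tfrac12(\hat x\cdot v)v+\frac{1+s(x)}R\,v,
\qquad \hat x=\frac x{|x|},\quad s(x)=\frac{|x|-x_1}2 .
\end{equation}
They obtained an error $O(R^{-1/2})$ in the energy norm, for small data whose flux through $\Sigma$ is constant in time. The estimates of \cite{DK}, and those of Nazarov and Specovius-Neugebauer \cite{NS} for a body at rest, are also of fixed algebraic order. B\"onisch, Heuveline and Wittwer \cite{BHW,HW} improved the accuracy of steady computations by prescribing the leading terms of the far field, with drag and lift determined along with the solution. For linear equations, conditions of any given order go back to Bayliss, Gunzburger and Turkel \cite{BGT}.

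Two difficulties stand in the way of a similar theory for \eqref{ext}. The far field is not that of a linear equation, since the wake interacts with itself. Moreover, at large Reynolds numbers the solutions are not known to be isolated, and their linearizations need not be invertible. This paper deals with both.

\medskip
\textbf{\emph{Formulation of the problem}}. We keep the operator \eqref{bop}, but we extrapolate its value from the interior of $\Omega_R$ instead of setting it to zero. Write $x=(x_1,x')$ and define two commuting dilations,
\[
TF(x)=F(4x),\qquad SF(x)=\begin{cases}F(x_1,2x')&\text{if }2|x'|\le x_1,\\0&\text{otherwise.}\end{cases}
\]
For large $R$, let $m=\lfloor(\log R)^{1/3}\rfloor$, and let $\ell$ be the integer for which $\rho:=4^{-\ell}R$ lies in $[R^{1/40},4R^{1/40})$. The polynomial
\begin{equation}\label{Pm}
P_m=\prod_{k=2}^m(T-2^{-k-1})^m\,(T-2^{-k}S)^m
\end{equation}
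is monic in $T$ of degree $d=2m(m-1)$. Division with remainder defines
\begin{equation}\label{division}
T^\ell=A_R'P_m+A_R,\quad \deg_TA_R<d,\qquad
\cE_RF(x):=(A_RF)(4^{-\ell}x)\quad\text{for }|x|=R .
\end{equation}
Thus $\cE_RF(x)$ is a finite linear combination of values of $F$ in the shell $D_R=\{\rho\le|y|\le4^d\rho\}$.

Since weak solutions have no point values, we smooth them first. Let $\varphi_{1/\rho}$ be a standard mollifier in $(t,x)$ of radius $1/\rho$, and put $J=I-(I-\varphi_{1/\rho}\,*)^m$. For $x\in D_R$ let
\begin{equation}\label{qv}
q[v](t,x)=\int_{-|x|e_1}^{x}J\bigl(\tfrac12\nabla|v|^2-\Div(v\otimes v)-Lv\bigr)\cdot\mathrm dl,
\end{equation}
where the path is a meridian of the sphere $\partial B_{|x|}$. For a solution, this is the increment of the smoothed head pressure $p+\frac12|v|^2$. With $V=\cE_RJv$, $V'=\cE_R\nabla Jv$ and $Q=\cE_Rq[v]$ we set
\[
G_R[v]=\hat x\cdot V'-\bigl(Q-\tfrac12|V|^2\bigr)\hat x-\tfrac12(\hat x\cdot V)V+\frac{1+s}R\,V .
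\]
The truncated problem is
\begin{equation}\label{trunc}
\left\{\ \begin{aligned}
Lv+v\cdot\nabla v+\nabla p&=f,\quad\Div v=0&&\text{in }\T\times\Omega_R,\\
v&=h&&\text{on }\T\times\Sigma,\\
\cB_R(v,p)&=g_R[v]&&\text{on }\T\times\partial B_R,
\end{aligned}\right.
\end{equation}
where $g_R[v]=G_R[v]/\max\{1,\norm{G_R[v]}_{L^2(\T\times\partial B_R)}\}$. The normalization only serves to preserve the a priori estimate. On bounded families of solutions it is inactive for large $R$.

\medskip
\textbf{\emph{Notations}}. The torus has measure one, $\hat F_k$ are the Fourier coefficients of $F$ in time, and $F=F_0+F_\perp$ is the splitting into mean and oscillatory part. We put $\jb x=1+|x|$ and $E(x)=1/(4\pi|x|)$. The flux is $\Phi(t)=\int_\Sigma h\cdot\mathsf n\dd S$, with $\mathsf n$ the outer normal of $\Omega$. We fix a smooth solenoidal extension $H$ of $h$ that equals $\Phi\nabla E$ for large $|x|$ and is steady if $h$ is.

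Let $Y=L^{6/5}\cap L^6(\T\times\Omega)$. Let $X$ be the Banach space of solenoidal fields $w$ that vanish on $\Sigma$ and satisfy
\[
w_0\in L^3(\Omega),\qquad\nabla w_0\in L^{12/7}(\Omega),\qquad
\partial_1w_0,\ \nabla^2w_0,\ w_\perp,\ \partial_tw_\perp,\ \nabla^2w_\perp\in Y .
\]
A \emph{regular flow} is a solution $(\kappa,u)$ of \eqref{ext} with $u\in H+X$. This is the usual class of strong solutions, cf.\ \cite{GK}.

Let $V_R$ consist of the solenoidal fields in $H^1(\Omega_R)$ that vanish on $\Sigma$. The inner products of $L^2(\T\times\Omega_R)$ and $L^2(\T\times\partial B_R)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\partial$, with norms $\norm\cdot_2$ and $\norm\cdot_\partial$. We use the forms and the energy norm
\begin{gather*}
\sfa(v,\phi)=(\nabla v,\nabla\phi)+(\partial_1v,\phi)+\tfrac1R\bigl((1+s)v,\phi\bigr)_\partial,\\
\sfc(u,v,\phi)=(u\cdot\nabla v,\phi)-\tfrac12\bigl((\hat x\cdot u)v,\phi\bigr)_\partial,\qquad
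\norm w_R^2=\norm{\nabla w}_2^2+\bigl(\tfrac12+\tfrac1R\bigr)\norm w_\partial^2 .
\end{gather*}
For $w$ with values in $V_R$ and solenoidal $u$, integration by parts gives $\sfa(w,w)=\norm w_R^2$, $\sfc(u,w,w)=0$ and $\sfc(w,u,w)=-\sfc(w,w,u)$. Sobolev's inequality in $B_R$ gives
\begin{equation}\label{sob}
\norm w_{L^2(\T;L^6(\Omega_R))}\le C\norm w_R
\end{equation}
with $C$ independent of $R$. The symbol $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\medskip
\textbf{\emph{Main results}}. The principal result is Theorem~\ref{thm:error}. If a bounded sequence of weak solutions $v_R$ of \eqref{trunc} converges in distributions to a regular flow, then there are exact solutions $u_R$ of \eqref{ext} with
\begin{equation}\label{main}
\norm{\nabla v_R-\nabla u_R}_{L^2(\T\times\Omega_R)}+\norm{v_R-u_R}_{L^2(\T\times\partial B_R)}=O(R^{-\infty}).
\end{equation}
If the frequency is an unknown, as in vortex shedding, it is approximated at the same rate. Theorem~\ref{thm:exist} supplies weak solutions for arbitrary data with small flux. It also shows, for any flux, that each nondegenerate regular flow is approximated as in \eqref{main}. For steady flow with small or zero flux, \eqref{main} holds uniformly for all solutions, with no further hypothesis (Corollary~\ref{cor:steady}).

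Regularity of the limit remains an assumption for large time-dependent flows; we do not prove it. The constants are not explicit, the boundary condition is nonlocal, and we have not tuned $m$ and $\rho$ for computations.

The polynomial \eqref{Pm} combines Richardson extrapolation with the idea of annihilating a far-field expansion \cite{BGT}. Its two kinds of factors correspond to the potential flow and to the parabolic wake. Degenerate flows are treated by a finite-dimensional analytic reduction in the spirit of Foias, Prodi and Temam \cite{FP,FT}. The boundary condition is accurate for every member of the reduced family, because it does not depend on the force. The \L ojasiewicz inequality then costs only a fixed power, which an error of infinite order can afford. Existence near nondegenerate flows follows the pattern of \cite{BRR}.

\medskip
\textbf{\emph{Structure of the paper}}. Section~\ref{sec:fund} contains convolution estimates. In Section~\ref{sec:ext} we show that $P_m$ annihilates the far field to high order, and we carry out the reduction. Section~\ref{sec:trunc} treats the boundary condition and the solvability of \eqref{trunc}. The error estimate is proved in Section~\ref{sec:error}.

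\section{Fundamental solutions and wake expansions}\label{sec:fund}

In this section and in Subsection~\ref{ssec:far}, every bound $O(\cdot)$ is meant to hold for all time derivatives as well. The constructions are uniform for bounded families of functions and for $\kappa$ in a compact subset of $(0,\infty)$. We use the elementary facts
\begin{equation}\label{s}
s(x+y)\le s(x)+s(y),\qquad|x'|^2\le4|x|s(x),\qquad\int_{\partial B_r}(1+s)^{-2}\dd S\le Cr .
\end{equation}

Let $\cO^a$ be the set of functions on $\T\times\R^3$ that are $O(\jb x^{-a}(1+s)^{-M})$ for every $M$. Fix a smooth $\eta$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. A \emph{wake term of order} $k\in\Z$ is a function
\begin{equation}\label{term}
\eta(x_1)\,x_1^{-k/2}(\log x_1)^jB(t,z),\qquad z=x'/\sqrt{x_1},\quad j=0,1,2,\dots
\end{equation}
Let $\cW_M$ consist of the finite sums of such terms in which all derivatives of the profiles $B$ are $O(\jb z^{-M})$. Here $M$ may be negative, and $M=\infty$ means Schwartz profiles. Terms with equal $(k,j)$ are always collected. We put
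\[
\cA=\bigcap_{a>0}(\cW_\infty+\cO^a),\qquad \cC=\{x:\ x_1\ge1,\ |x'|\le x_1\}.
\]
On the support of $\eta$ we have $s\le|z|^2$ and $\jb x\le Cx_1\jb z$. Hence a Schwartz term of order $k$ lies in $\cO^a$ for $a<k/2$. Conversely, an element of $\cW_\infty\cap\cO^a$ has no terms of order less than $2a$, as one sees by letting $x_1\to\infty$ with $z$ fixed. Outside $\cC$ we have $1+s\ge c\jb x$, and also $\jb z^2\ge c\jb x$ where $\eta\ne0$.

The inverse of $L$ is given by $L^{-1}F=\sum_ke^{ikt}\,\Gamma_k*\hat F_k$, where
\[
\Gamma_k(x)=\frac{e^{x_1/2-\mu_k|x|}}{4\pi|x|},\qquad\mu_k=\sqrt{\tfrac14+ik\kappa}.
\]
A bounded solution of $LF=0$ that tends to zero at infinity vanishes, since the symbol of $L$ has its only zero at the origin. With $[\alpha]=\alpha_1+\frac12(\alpha_2+\alpha_3)$ we have
\begin{align}
|\nabla\Gamma_k(x)|&\le C|x|^{-2}e^{-s(x)-c|x|}&&(k\ne0),\label{Gk}\\
|\partial^\alpha\nabla\Gamma_0(x)|&\le C_\alpha|x|^{-3/2-[\alpha]}e^{-s(x)/2}&&(|x|\ge\tfrac12).\label{G0}
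\end{align}
The first bound follows from $\operatorname{Re}\mu_k\ge\frac12+c\sqrt{|k|}$. For the second, note that in $\cC$
\[
\Gamma_0=\frac1{4\pi x_1\sqrt{1+\epsilon|z|^2}}\exp\Bigl(-\frac{|z|^2}{2+2\sqrt{1+\epsilon|z|^2}}\Bigr),\qquad\epsilon=\frac1{x_1},
\]
while $\Gamma_0$ decays exponentially outside $\cC$. Taylor's formula in $\epsilon$ also shows that each derivative of $\Gamma_0$ agrees for $|x|\ge1$ with an element of $\cA$.

Below, $K$ denotes any of the kernels $\partial_iE$. We first treat remainders.

\begin{lem}\label{lem:rem}
Let $F\in\cO^a$ with $a>1$ and $2a\notin\Z$. Then $\nabla L^{-1}F\in\cW_\infty+\cO^{a-1/2}$, and
\begin{equation}\label{multipole}
K*F=\sum_{|\alpha|<a-2}c_\alpha(t)\,\partial^\alpha K+O(|x|^{1/2-a})\qquad(|x|\ge1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Gk} we have $\nabla L^{-1}F_\perp\in\cO^a$. For $\nabla\Gamma_0*F_0$ and $|x|\ge1$ we split the integral at $|y|=|x|/2$. By \eqref{s} and \eqref{G0}, the outer part is at most
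\[
C(1+s(x))^{-M}\int_{|y|\ge|x|/2}|\nabla\Gamma_0(x-y)|\,(1+s(x-y))^M|y|^{-a}\dd y\le C(1+s(x))^{-M}|x|^{1/2-a}.
\]
In the inner part we expand $\nabla\Gamma_0(x-y)$ in $y$, with a remainder of order $n>2a$. Since $|y^\alpha|\le C|y|^{[\alpha]}(1+s(y))^{|\alpha|}$, the remainder contributes at most
\[
C(1+s(x))^{-M}|x|^{-3/2}\int_0^{|x|}(r/|x|)^{n/2}\,r^{1-a}\dd r\le C(1+s(x))^{-M}|x|^{1/2-a}.
\]
The Taylor terms are multiples of $\partial^\alpha\nabla\Gamma_0(x)\int_{|y|\le|x|/2}y^\alpha F_0\dd y$. If $[\alpha]>a-2$, this integral is $O(|x|^{[\alpha]+2-a})$. Otherwise it is a constant plus an error of that size. By \eqref{G0}, the first assertion follows.

The same expansion of $K(x-y)$, now using $|\partial^\alpha K|\le C|x|^{-2-|\alpha|}$, shows that the region $|y|\le|x|/2$ gives the sum in \eqref{multipole} up to $O(|x|^{-a})$. The region where both $|y|$ and $|x-y|$ exceed $|x|/2$ gives $O(|x|^{-a})$. For $|x-y|\le|x|/2$ we have $s(y)\ge|y'|^2/(6|x|)$. Integrating first in $y_1$, we bound this part by
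\[
C|x|^{-a}\int_{\R^2}\Bigl(1+\frac{|y'|^2}{6|x|}\Bigr)^{-2}\frac{\mathrm dy'}{|x'-y'|}\le C|x|^{1/2-a}.\qedhere
\]
\end{proof}

For wake terms we use Hermite functions, as in the long-time analysis of Gallay and Wayne \cite{GW}. Let $\Delta'$ be the Laplacian in $x'$.

\begin{lem}\label{lem:oseen}
If $F\in\cW_\infty$ has orders at least $5$, then $\nabla L^{-1}F\in\cA$.
\end{lem}

\begin{proof}
Let $F$ be a single term of order $k$. We construct $G\in\cW_\infty$ of order at least $k-2$ such that, for $x_1\ge1$, the difference $F-LG$ consists of Schwartz terms of order at least $k+2$.

If $B$ has mean zero in time, take $G=\kappa^{-1}\partial_t^{-1}F$. If $B$ is steady, it suffices to solve $(\partial_1-\Delta')G=F$ with $G$ of order $k-2$, since $\partial_1^2$ raises the order by $4$. Write $B$ as a linear combination of the functions $B_\beta=\partial_z^\beta e^{-|z|^2/4}$, $|\beta|\le k$, plus a profile $\tilde B$ whose moments of order at most $k$ vanish. The function $x_1^{-1-|\beta|/2}B_\beta(z)$ solves the homogeneous heat equation. Multiplying it by a primitive of $x_1^{1+(|\beta|-k)/2}(\log x_1)^j$ gives the solution for $B_\beta$. For $\tilde B$, Duhamel's formula from $x_1=0$ gives terms of order $k-2$ whose profiles have the Fourier transforms
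\[
\int_0^1e^{-(1-\tau)|\xi|^2}\tau^{1-k/2}(\log\tau)^i\,(\mathcal F\tilde B)(\sqrt\tau\xi)\dd\tau .
\]
These are Schwartz functions, because $\mathcal F\tilde B$ vanishes to order $k+1$ at the origin.

Derivatives of $\eta$ produce errors that lie in every $\cO^a$. By iteration we therefore find, for each $a$, some $G\in\cW_\infty$ of orders at least $3$ with $F-LG\in\cO^a$. Then $\nabla L^{-1}F=\nabla G+\nabla L^{-1}(F-LG)$, and Lemma~\ref{lem:rem} applies.
\end{proof}

\begin{lem}\label{lem:newton}
Let $F\in\cW_\infty$ have orders at least $3$. Put $U=K*F$ and $\cD=x\cdot\nabla$.
\begin{enumerate}[\upshape(i)]
\item For each $N$ there are a polynomial $P$ with roots in $\{-\frac32,-2,-\frac52,\dots\}$ and some $W\in\cW_{2N}$ of orders at least $2$ such that $P(\cD)U-W=O(\jb x^{-N})$, together with $N$ derivatives in $x$.
\item For each $a$ there are $M$ and $W'\in\cW_{-M}$ with $U=W'+O(x_1^{-a}\jb z^M)$ in $\cC$.
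\end{enumerate}
\end{lem}

\begin{proof}
(i) By homogeneity, $\cD(K*F)=K*(\cD+1)F$. For $x_1\ge1$, the moment $\int x'^\beta F\dd x'$ is a combination of the functions $x_1^{1+(|\beta|-k)/2}(\log x_1)^j$. On this moment $\cD+1$ acts as $x_1\partial_1-|\beta|-1$, with eigenvalues $-(k+|\beta|)/2$. Given $n$, there is thus a polynomial $P'$ with admissible roots such that all profiles of $F_1=P'(\cD+1)F$ have vanishing moments up to order $n$.

For such a profile, the Fourier transform defines $\Delta_z^{-i}B$ for $2i\le n$, and all its derivatives are $O(\jb z^{2i-n})$. Put
\[
G=\sum_{i=1}^{l}(-\partial_1^2)^{i-1}(\Delta')^{-i}F_1,
\]
where the factor $\eta$ is removed before the operators are applied and restored afterwards. The orders of $G$ are at least $1$. For $x_1\ge1$, the function $F_2=F_1-\Delta G$ equals $(-\partial_1^2)^l(\Delta')^{-l}F_1$, which has orders at least $2l$ and profiles $O(\jb z^{4l-n})$. Choose first $l$ and then $n$ so large that $F_2=O(\jb x^{-2N-4})$ together with $2N$ derivatives. By Liouville's theorem, $K*F_1=-\partial_iG+K*F_2$ if $K=\partial_iE$.

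Finally, let $P''(\cD)=\prod_{j=0}^{N-1}(\cD+2+j)$. Then $P''(\cD+1)F_2$ is $O(\jb x^{-N-4})$ together with $N$ derivatives, and its moments over $\R^3$ of order less than $N$ vanish. Its convolution with $K$ is therefore $O(\jb x^{-N})$ together with $N$ derivatives. For large $n$, assertion (i) follows with $P=P'P''$, where $W$ consists of the wake terms of $-P''(\cD)\partial_iG$.

(ii) Take integers $n>2a$ and $N>a+n+1$, and write $P(\cD)U=W+F_3$ as in (i). This is an ordinary differential equation on each ray $x=x_1(1,\vartheta)$, $|\vartheta|\le1$. We solve it from $x_1=1$. Then $U$ is a linear combination of functions
\begin{equation}\label{ray}
x_1^{-\mu}(\log x_1)^iA(t,\vartheta)\qquad\text{and}\qquad\int_{1/x_1}^1\tau^{\mu-1}(\log\tau)^i\,(W+F_3)(t,\tau x)\dd\tau,
\end{equation}
where $P(-\mu)=0$ and $A$ is smooth. Functions of the first kind have the asserted form, by Taylor's formula in $\vartheta=z/\sqrt{x_1}$. This requires only $n$ derivatives of $A$.

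The integral of $F_3$ is $O(x_1^{-a})$ if $\mu>a$. If $\mu\le a$, we extend it to $\tau=\infty$ at the cost of $O(x_1^{-N})$. Substituting $r=\tau x_1$ then gives functions of the first kind with $A\in C^n$, because $n$ derivatives of $F_3(t,r,r\vartheta)$ in $\vartheta$ are $O(r^{n-N})$.

For a term \eqref{term} of $W$, take $n'>\max\{2a,k\}$ and split $B$ into its Taylor polynomial at $z=0$ and a remainder $\tilde B=O(|z|^{n'})$. The polynomial integrates to wake terms with polynomial profiles. For $\tilde B$ we extend the integral to $\tau=0$, at the cost of $O(x_1^{-a}|z|^{n'})$. This gives wake terms with the profiles $\int_0^1\tau^{\mu-1-k/2}(\log\tau)^i\tilde B(t,\sqrt\tau z)\dd\tau$, all of whose derivatives are $O(\jb z^{n'})$.
\end{proof}

\section{Flows in the exterior domain}\label{sec:ext}

\subsection{The far field}\label{ssec:far}

The leading terms of the far field were identified in \cite{ES2}, and the decay of the vorticity is due to Eiter and Galdi \cite{EG}. We need all orders, uniformly over a family of flows, and we derive them directly. Put
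\[
q=p+\tfrac12|u|^2,\qquad q^\circ(t,x)=q(t,x)-q(t,-|x|e_1).
\]

\begin{prop}\label{prop:far}
Consider a family of solutions $(\kappa,u,p)$ of the differential equations in \eqref{ext} with $f=0$ outside a fixed ball, with $\kappa$ in a compact subset of $(0,\infty)$. Assume, uniformly over the family, that $u$ and each of its derivatives are bounded there and that
\begin{equation}\label{tail}
\lim_{r\to\infty}\int_{|x|>r}\norm{u(\cdot,x)}_{H^1(\T)}^{7/2}\dd x=0 .
\end{equation}
Then for every $N$ there is $m_0$ such that, uniformly over the family,
\[
|P_{m_0}u|+|P_{m_0}\nabla u|+|P_{m_0}q^\circ|=O(|x|^{-N})\qquad\text{as }|x|\to\infty .
\]
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Normalize $q$ to vanish at a fixed point. Multiply $u$ and $q$ by a cut-off function that is $0$ in $B_r$ and $1$ outside $B_{2r}$, and keep the notation. With $\omega=\curl u$ we obtain
\begin{equation}\label{lamb}
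Lu+\nabla q=u\times\omega+f_1\qquad\text{in }\T\times\R^3,
\end{equation}
where $f_1$ and $\Div u$ are smooth with compact support. By \eqref{tail} and interpolation, $u$ and its derivatives tend to zero at infinity.

Let $|F|_A(x)=\sum_k|\hat F_k(x)|$. This norm is submultiplicative and is bounded by $C\norm{F(\cdot,x)}_{H^1(\T)}$. By \eqref{Gk} and \eqref{G0}, all $|\nabla\Gamma_k|$ are bounded by a multiple of
\[
\cK=(|x|^{-2}+|x|^{-3/2})e^{-s/2},
\]
and $e^{s/4}\cK\in L^{7/5}(\R^3)$ by \eqref{s}. Taking the curl of \eqref{lamb} therefore gives
\begin{equation}\label{vort}
\omega=\curl L^{-1}(u\times\omega+f_1),\qquad|\omega|_A\le C\cK*\bigl(|u|_A|\omega|_A+|f_1|_A\bigr).
\end{equation}

The operator $g\mapsto\cK*(|u|_Ag)$ has norm at most $C\norm{|u|_A}_{7/2}$, both on $L^\infty$ and for the norm
\[
\norm{e^{s/4}g}_{7/5}+\sup\jb x^{3/2}e^{s/4}|g| .
\]
Indeed, the weight $e^{s/4}$ is submultiplicative. The first summand is then handled by the inequalities of Young and H\"older. For the second summand and $|x|\ge1$, use $(e^{s/4}\cK)(x-y)\le C|x|^{-3/2}$ where $|y|\le|x|/2$, and use $e^{s/4}\cK\in L^{7/5}$ elsewhere. By \eqref{tail} we can fix $r$ so that these operator norms are small. Iterating \eqref{vort} yields $|\omega|\le C\jb x^{-3/2}e^{-s/4}$. Interpolation in time gives $\omega\in\cO^{7/5}$. Hence, by Liouville's theorem and \eqref{multipole},
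\begin{equation}\label{bs}
u=\curl(E*\omega)-\nabla E*\Div u=O(\jb x^{-9/10}),\qquad u\times\omega\in\cO^{23/10}.
\end{equation}

\emph{Step 2: $\omega\in\cA$.} Suppose that $\omega=W+F$ with $W\in\cW_\infty$, $F\in\cO^a$ and $a>4/3$. Decreasing $a$ by an arbitrarily small amount, we may assume that neither $2a$ nor $2a+\frac95$ is an integer. The orders of $W$ are at least $3$, so $W\in\cO^{7/5}$. Apply Lemma~\ref{lem:newton}(ii) and \eqref{multipole} to \eqref{bs}. The multipoles are of the first kind in \eqref{ray}, and thus
\[
u=W'+O(x_1^{1/2-a}\jb z^M)\quad\text{in }\cC,\qquad W'\in\cW_{-M}.
\]
Since $W$ decays rapidly outside $\cC$, it follows that
\[
u\times\omega=W'\times W+(u-W')\times W+u\times F\in\cW_\infty+\cO^{a+9/10}.
\]
By \eqref{bs}, the wake terms in this sum have orders at least $5$. Lemmas~\ref{lem:rem} and \ref{lem:oseen} and \eqref{vort} now give $\omega\in\cW_\infty+\cO^{a+2/5}$. By induction, $\omega$ and $u\times\omega$ lie in $\cA$. The pairs $(k,j)$ that can occur at each stage are the same for the whole family.

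The remainder $F$ has bounded second derivatives, so $F\in\cO^a$ implies $\nabla F\in\cO^{a/2}$. Hence also $\nabla\omega\in\cA\cap\cO^{7/5}$.

\emph{Step 3: annihilation.} By \eqref{bs}, the components of $u$ and $\nabla u$ are sums of functions $K*F$ with $F\in\cA\cap\cO^{7/5}$. The divergence of \eqref{lamb} shows that the same is true of $q$, up to a function of $t$ and the term $E*L\Div u$. The latter has a multipole expansion. Its monopole is radial and does not affect $q^\circ$.

A function homogeneous of degree $-\mu$ is annihilated by $T-4^{-\mu}$. Moreover,
\[
(T-4^{-\mu})U(x)=4^{-\mu}\int_1^4\tau^{\mu-1}\bigl((\cD+\mu)U\bigr)(\tau x)\dd\tau,
\]
and such averages preserve the order and the decay of wake terms. Let $U$ be any of $u$, $\nabla u$ and $q^\circ$. By \eqref{multipole} and Lemma~\ref{lem:newton}(i), a product of factors $T-2^{-k-1}$ with $k\ge2$ maps $U$ to $W+O(|x|^{-N})$, where $W\in\cW_{2N}$ has orders at least $2$. For $q^\circ$ we have also used that wake terms vanish on the upstream axis.

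Where $2|x'|\le x_1$ and $x_1\ge1$, the operator $T-2^{-k}S$ maps the term \eqref{term} to
\[
2^{-k}x_1^{-k/2}\bigl[(\log4x_1)^j-(\log x_1)^j\bigr]B(t,2z).
\]
Elsewhere all these terms are $O(|x|^{-N})$. So $(T-2^{-k}S)^{j+1}$ removes the term, up to $O(|x|^{-N})$. Since $T$ and $S$ preserve this bound, the claim holds for large $m_0$.
\end{proof}

\subsection{Linear theory}

Let $\mathbb P$ be the Helmholtz projection. We use the following known result.

\begin{prop}\label{prop:lin}
The operator $\mathbb PL\colon X\to\mathbb PY$ is an isomorphism.
\end{prop}

\begin{proof}
For a steady right-hand side in $L^{6/5}$, the Oseen problem has a unique solution with $w\in L^3$, $\nabla w\in L^{12/7}$ and $\partial_1w,\nabla^2w\in L^{6/5}$; see \cite[Theorem VII.7.1]{Ga}. The $L^6$ bounds follow by summing local $W^{2,6}$ estimates. For a right-hand side in $L^r(\T\times\Omega)$ with mean zero, $1<r<\infty$, there is a unique solution of mean zero with $w,\partial_tw,\nabla^2w\in L^r$, and it does not depend on $r$; see \cite[Theorem 5.1]{GK}.
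\end{proof}

By Sobolev embedding, each $u\in H+X$ lies in $C(\T;L^3\cap L^\infty)$, tends to zero at infinity, and has $\nabla u\in L^2\cap L^\infty(\T\times\Omega)$. In particular, $(u,w)\mapsto u\cdot\nabla w$ is bounded into $Y$.

From now on we fix a regular flow $(\kappa_*,u_*)$ and a number $M\ge1$. The next lemma shows that only finitely many modes obstruct the energy estimate.

\begin{lem}\label{lem:coerc}
There are $\Lambda>0$, an integer $k_0$ and orthonormal solenoidal fields $\phi_1,\dots,\phi_{j_0}\in C_0^\infty(\Omega)$ with the following property. Let $Z$ be the space of real fields spanned by the $e^{ikt}\phi_j$ with $|k|\le k_0$, and let $\Pi$ be the $L^2$ projection onto $Z$. Let $R$ be large, let $(\kappa,u)$ be close to $(\kappa_*,u_*)$ in $\R\times(H+X)$, and let $\tau,\sigma\in[0,1]$. Suppose that $w\in L^2(\T;V_R)$ satisfies $\norm{\nabla w}_2\le M$ and
\begin{equation}\label{high}
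\bigl(Lw+\tau(u\cdot\nabla w+w\cdot\nabla u)+\sigma w\cdot\nabla w,\ e^{ikt}\phi_j\bigr)=0
\end{equation}
in the weak sense whenever $j\le j_0$, $|k|>k_0$ and $\hat w_k\ne0$. Then
\begin{equation}\label{coerc}
|\sfc(w,w,u)|\le\tfrac12\norm w_R^2+\Lambda\norm{\Pi w}_2^2 .
\end{equation}
The same holds in $\Omega$ for $w\in X$, with the boundary terms omitted.
\end{lem}

\begin{proof}
Outside a large ball $B_r$, the field $u$ is small in $C(\T;L^3\cap L^\infty)$. By \eqref{sob} and Young's inequality,
\[
|\sfc(w,w,u)|\le\tfrac14\norm w_R^2+C_0\norm w_{L^2(\T\times\Omega_r)}^2 .
\]
Let $(\phi_j)$ be an orthonormal sequence of solenoidal fields in $C_0^\infty(\Omega_r)$ whose span is $L^2$-dense among all such fields. Suppose that $w\in V_r$ is orthogonal to every $\phi_j$. Then $w$ is irrotational, so its extension by zero is harmonic in $B_r$ and vanishes in the body. Thus $w=0$. Since $V_r$ embeds compactly in $L^2$, a contradiction argument gives $j_0$ and $\Lambda$ with
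\[
C_0\norm w_{L^2(\Omega_r)}^2\le\tfrac18\norm{\nabla w}_{L^2(\Omega_r)}^2+\Lambda\sum_{j\le j_0}\Bigl|\int w\cdot\phi_j\dd x\Bigr|^2\qquad(w\in V_r).
\]
By \eqref{high}, we have $|k|\,|\int\hat w_k\cdot\phi_j\dd x|\le CM\norm w_R$ for $|k|>k_0$, with $C$ independent of $k_0$ and $R$. After integration in time, these frequencies contribute at most $CM^2k_0^{-1}\norm w_R^2$. This is less than $\frac18\norm w_R^2$ for large $k_0$.
\end{proof}

\subsection{Reduction of the nonlinear problem}

\begin{prop}\label{prop:family}
There is a real-analytic map $\lambda=(\kappa,b)\mapsto u_\lambda\in H+X$, defined near $\lambda_*=(\kappa_*,\Pi u_*)$ in $\R\times Z$, such that $u_{\lambda_*}=u_*$ and $u_\lambda$ solves \eqref{ext} with the force
\[
f+\Lambda\Psi(\lambda),\qquad\Psi(\lambda):=b-\Pi u_\lambda .
\]
For $\lambda$ in a small closed ball about $\lambda_*$, all $\partial_t^l(u_\lambda-H)\in X$ depend continuously on $\lambda$, and the family satisfies the hypotheses of Proposition~\ref{prop:far}.
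\end{prop}

\begin{proof}
The field $L(\Phi\nabla E)$ is a gradient, and $H-\Phi\nabla E$ has bounded support. So we have to solve
\[
\mathbb P\bigl[L(u-\Phi\nabla E)+u\cdot\nabla u-f+\Lambda(\Pi u-b)\bigr]=0 .
\]
The left-hand side is a continuous polynomial in $(u-H,\kappa,b)$ with values in $\mathbb PY$. Its derivative in $u$ at the base point is
\begin{equation}\label{pen}
w\mapsto\mathbb P\bigl[Lw+u_*\cdot\nabla w+w\cdot\nabla u_*+\Lambda\Pi w\bigr].
\end{equation}
Outside a large ball, $u_*$ is small in $L^3\cap L^\infty$ and $\nabla u_*$ is small in $L^2\cap L^6$. On bounded sets, $X$ embeds compactly in $L^6(\T;W^{1,6})$. Hence \eqref{pen} is a compact perturbation of the isomorphism in Proposition~\ref{prop:lin}.

Let $w$ lie in its kernel, with $\norm{\nabla w}_2\le1$. We may test with $w$, since all terms lie in $L^{6/5}$ and $w\in L^6$. By \eqref{coerc},
\[
\norm{\nabla w}_2^2+\Lambda\norm{\Pi w}_2^2=(w\cdot\nabla w,u_*)\le\tfrac12\norm{\nabla w}_2^2+\Lambda\norm{\Pi w}_2^2,
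\]
so $w=0$. Thus \eqref{pen} is invertible, and the analytic implicit function theorem gives $u_\lambda$.

Time translations are strongly continuous on $X$ and commute with $\Pi$. The field $(u_\lambda-H)(\cdot+\theta)$ solves the same equation with $H$, $f$ and $b$ translated by $\theta$, and that equation depends smoothly on $\theta$. By the implicit function theorem, this field is a smooth $X$-valued function of $(\theta,\lambda)$ near $(0,\lambda_*)$. This proves the claim on time derivatives.

In particular, $u_\lambda$ and $\partial_tu_\lambda$ range over a compact subset of $L^{7/2}(\T\times\Omega)$, which gives \eqref{tail}. Also, all time derivatives of $u_\lambda$ and $\nabla u_\lambda$ are bounded. Outside a fixed ball the force vanishes. There, interior estimates for
\[
\Delta u=-\curl\omega,\qquad\Delta\omega=\kappa\partial_t\omega+\partial_1\omega-\curl(u\times\omega)
\]
bound all remaining derivatives.
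\end{proof}

\section{Existence in the truncated domains}\label{sec:trunc}

\subsection{The boundary condition}

The operator $G_R$ has a small Lipschitz constant, and yet it reproduces the boundary values of exterior flows to infinite order.

\begin{lem}\label{lem:bc}
\begin{enumerate}[\upshape(i)]
\item Let $v$ and $\tilde v$ be bounded in $L^2(\T;L^6(\Omega_R))$, and let $\kappa$ be bounded, independently of $R$. Then, for large $R$,
\[
\norm{G_R[v]}_\partial\le R^{-1/4},\qquad\norm{G_R[v]-G_R[\tilde v]}_\partial\le R^{-1/4}\norm{v-\tilde v}_{L^2(\T;L^6(\Omega_R))}.
\]
\item Uniformly over a family as in Proposition~\ref{prop:far},
\[
\bigl|\bigl(\cB_R(u,p)-G_R[u],w\bigr)_\partial\bigr|\le O(R^{-\infty})\norm w_R\qquad\text{for all }w\in L^2(\T;V_R).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_1,\dots,z_d$ be the roots $2^{-k-1}$ and $2^{-k}S$ of $P_m$, listed with multiplicity. Let $\mathsf h_n$ be the sum of all monomials of degree $n$ in its arguments. Newton's interpolation formula gives
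\[
A_R=\sum_{i=0}^{d-1}\mathsf h_{\ell-i}(z_1,\dots,z_{i+1})\prod_{j=1}^i(T-z_j),\qquad A_R'=\mathsf h_{\ell-d}(z_1,\dots,z_d,T).
\]
We use the submultiplicative norms $|\sum c_{ij}T^iS^j|_\gamma=\sum|c_{ij}|\gamma^j$. The roots satisfy $|z_j|_1\le\frac14$ and $|z_j|_{1/2}\le\frac18$. The polynomial $\mathsf h_{\ell-i}$ in $i+1$ variables has $\binom\ell i$ terms. Since $d\log\ell=o(\log R)$, we have $(16\ell)^d=R^{o(1)}$, and therefore
\begin{equation}\label{coeff}
|A_R|_1\le R^{o(1)}4^{-\ell},\qquad|A_R|_{1/2}\le R^{o(1)}8^{-\ell},\qquad|A_R'|_1\le R^{o(1)}.
\end{equation}
A term of $\cE_RF$ that contains $S^j$ is supported in a subset of $\partial B_R$ of area at most $C4^{-j}R^2$. Hence
\begin{equation}\label{gain}
\sup|\cE_RF|\le\rho R^{-1+o(1)}\sup_{\T\times D_R}|F|,\qquad
\norm{\cE_RF}_\partial\le\rho^{3/2}R^{-1/2+o(1)}\sup_{\T\times D_R}|F| .
\end{equation}

(i) Let $D$ be the unit neighbourhood of $D_R$. By H\"older's inequality, $\norm v_{L^2(\T\times D)}\le\rho R^{o(1)}\norm v_{L^2(\T;L^6)}$. The kernel of $J$ has its support in the unit ball. Its first derivatives are $O(2^m\rho^5)$ in $L^\infty$, and its derivatives of order at most two are $O(2^m\rho^4)$ in $L^2$. The paths in \eqref{qv} have length at most $\rho R^{o(1)}$. So on $D_R$ the functions $Jv$, $\nabla Jv$ and $q[v]$ are bounded by $\rho^8R^{o(1)}$, and their Lipschitz constants in $v$ obey the same bound.

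By \eqref{gain}, we have $|V|\le1$. Moreover, $V$, $V'$ and $Q$ have size and Lipschitz constant at most $\rho^{19/2}R^{-1/2+o(1)}=o(R^{-1/4})$ in $\norm\cdot_\partial$. This proves (i).

(ii) Let $U$ be one of $u$, $\nabla u$ and $q^\circ$. Given $N$, take $m_0$ from Proposition~\ref{prop:far}. For large $R$, the polynomial $P_{m_0}$ divides $P_m$, and $|P_m/P_{m_0}|_1\le2^d$. The operators $T$ and $S$ never evaluate a function closer to the origin. So \eqref{division} and \eqref{coeff} give, for $|x|=R$,
\[
|U(x)-\cE_RU(x)|=|(A_R'P_mU)(4^{-\ell}x)|\le C_NR^{o(1)}\rho^{-N}.
\]
All derivatives of $u$ and $\nabla q$ are bounded. For these functions and for $\nabla u$, the error of smoothing by $J$ is thus at most $C_N2^m\rho^{-N}$ once $m\ge N$. Hence $V$, $V'$ and $Q$ differ from $u$, $\nabla u$ and $q^\circ$ by $O(R^{-\infty})$ on $\partial B_R$, and
\[
\cB_R(u,p)=G_R[u]-q(t,-Re_1)\,\hat x+O(R^{-\infty}).
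\]
The middle term is orthogonal to $w$, which has no flux through $\partial B_R$.
\end{proof}

\subsection{Weak solutions}

Put
\[
\cN_R(v;\phi)=\kappa(\partial_tv,\phi)+\sfa(v,\phi)+\sfc(v,v,\phi)-(f,\phi),
\]
where the time derivative is moved onto $\phi$ if necessary. A \emph{comparison field} is an element of $H+H^1(\T;V_R)$. We call $v\in H+L^2(\T;V_R)$ a \emph{weak solution} of \eqref{trunc} if
\begin{equation}\label{weak}
\cN_R(v;\phi)=(g_R[v],\phi)_\partial\qquad\text{for all }\phi\in H^1(\T;V_R),
\end{equation}
and if, for some comparison field $U$, the difference $w=v-U$ satisfies the energy inequality
\begin{equation}\label{energy}
\norm w_R^2-\sfc(w,w,U)+\cN_R(U;w)\le(g_R[v],w)_\partial .
\end{equation}
For $g_R=0$, these are the weak formulation and the energy inequality of \cite{ES}.

Inequality \eqref{energy} then holds for every comparison field. To see this, denote its left-hand side by $I(v,U)$. If $v$ is smooth in time, then $I(v,U)=\cN_R(v;v-U)$. By density, $I(v,U')-I(v,U)=\cN_R(v;U-U')$ for all $v$, and \eqref{weak} applies.

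The flows $u_\lambda$ are comparison fields, and integration by parts gives
\begin{equation}\label{Nlambda}
\cN_R(u_\lambda;w)=\Lambda(\Psi(\lambda),w)+\bigl(\cB_R(u_\lambda,p_\lambda),w\bigr)_\partial .
\end{equation}

To state the existence result, consider the linearized equation
\begin{equation}\label{linearized}
Lw+u_*\cdot\nabla w+w\cdot\nabla u_*+\beta\,\partial_tu_*+\nabla\pi=0,\qquad w\in X,\quad\beta\in\R .
\end{equation}
The regular flow $u_*$ is \emph{nondegenerate} if $w=0$ is the only solution with $\beta=0$. It is a \emph{nondegenerate self-sustained oscillation} if $f$ and $h$ are steady, $\partial_tu_*\ne0$, and every solution $(w,\beta)$ is a multiple of $(\partial_tu_*,0)$.

\begin{thm}\label{thm:exist}
\begin{enumerate}[\upshape(i)]
\item There is $\Phi_0=\Phi_0(\Omega)>0$ such that, if $\max|\Phi|\le\Phi_0$, problem \eqref{trunc} has a weak solution for all large $R$. It can be chosen steady if the data are steady. All weak solutions satisfy $\norm v_R\le C$, uniformly in $R$ and locally uniformly in $\kappa$.
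\item Let the flux be arbitrary, and let $(\kappa_*,u_*)$ be a nondegenerate regular flow or a nondegenerate self-sustained oscillation. For all large $R$ there is a weak solution $v_R$ of \eqref{trunc}, of some frequency $\kappa_R$, with
\[
\norm{v_R-u_*}_R+|\kappa_R-\kappa_*|=O(R^{-\infty}).
\]
In the first case, $\kappa_R=\kappa_*$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\psi_j)$ span a dense subspace of $V_R$. Let $X_n$ be the space of real trigonometric polynomials of degree at most $n$ with values in the span of $\psi_1,\dots,\psi_n$.

(i) Hopf's construction, as in \cite[Lemma 4.3]{ES}, gives a comparison field $U$ that is independent of $R$, equals $\Phi\nabla E$ outside a fixed ball, and satisfies
\[
|\sfc(w,w,U)|\le\bigl(\tfrac14+C(\Omega)\max|\Phi|\bigr)\norm w_R^2 .
\]
Choose $\Phi_0$ so that the factor is at most $\frac12$. The potential flow $\Phi\nabla E$ solves the unforced equations, and for it $\cB_R$ equals $c(t)\hat x+O(R^{-2})$. Hence $|\cN_R(U;w)|\le C\norm w_R$. Since $\norm{g_R[v]}_\partial\le1$, the uniform bound follows from \eqref{energy}.

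By the same estimate and Brouwer's theorem, there is a bounded sequence $w_n\in X_n$ such that $U+w_n$ satisfies \eqref{weak} for all $\phi\in X_n$. For steady data we use only steady fields. The equations give $|k|\,|\int(\hat w_n)_k\cdot\psi_j\dd x|\le C_j$ for $n\ge j$. So each sequence $\int w_n\cdot\psi_j\dd x$ is precompact in $L^2(\T)$. As $V_R$ embeds compactly in $L^2(\Omega_R)$, a subsequence of $(w_n)$ converges weakly in $L^2(\T;V_R)$ and strongly in $L^2(\T\times\Omega_R)$. By interpolation it also converges strongly in $L^2(\T;L^4(\Omega_R))$ and $L^2(\T;L^3(\partial B_R))$. We can therefore pass to the limit in $\sfc$ and $g_R$. Inequality \eqref{energy} follows by lower semicontinuity.

(ii) Apply Proposition~\ref{prop:family} with $M=1$. In the first case we restrict $\lambda$ to the affine space $\kappa=\kappa_*$. In the second case $\Pi\partial_tu_*\ne0$, because \eqref{pen} is injective, and we restrict $\lambda$ by the phase condition $(b-\Pi u_*,\Pi\partial_tu_*)=0$. Both spaces have the dimension of $Z$.

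Suppose that $D\Psi(\lambda_*)$ annihilates a tangent vector $(\beta,\dot b)$. Then the corresponding derivative $w$ of $u_\lambda$ solves \eqref{linearized}, and $\dot b=\Pi w$. Nondegeneracy gives $(\beta,\dot b)=0$. Hence $D\Psi(\lambda_*)$ is invertible on the chosen space, and $|\Psi(\lambda)|\ge c|\lambda-\lambda_*|$ on a small closed ball $\mathcal U$ in it.

Take $\psi_j=\phi_j$ for $j\le j_0$, and let $n\ge\max\{j_0,k_0\}$. For $\tau\in[0,1]$, consider the following system for $\lambda\in\mathcal U$ and $w\in X_n$ with $\norm w_R\le1$:
\begin{equation}\label{homotopy}
\begin{aligned}
&\kappa(\partial_tw,\phi)+\sfa(w,\phi)+\Lambda(\Pi w,\phi)+\tau\bigl[\sfc(u_\lambda+w,w,\phi)+\sfc(w,u_\lambda,\phi)\bigr]\\
&\hspace{7em}=\tau\bigl(G_R[u_\lambda+w]-\cB_R(u_\lambda,p_\lambda),\phi\bigr)_\partial\qquad\text{for all }\phi\in X_n,\\
&\Psi(\lambda)=\tau\Pi w .
\end{aligned}
\end{equation}
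By \eqref{Nlambda}, it depends continuously on $\lambda$. Every solution satisfies \eqref{high}. Taking $\phi=w$ and using Lemmas~\ref{lem:coerc} and \ref{lem:bc}, we find
\[
\tfrac12\norm w_R^2\le CR^{-1/4}\norm w_R^2+O(R^{-\infty})\norm w_R .
\]
Thus $\norm w_R+|\lambda-\lambda_*|=O(R^{-\infty})$, uniformly in $\tau$ and $n$. For large $R$, no solution lies on the boundary of the admissible set. At $\tau=0$ the only solution is $(w,\lambda)=(0,\lambda_*)$, and the Jacobian there is invertible. By the homotopy invariance of Brouwer's degree, there is a solution at $\tau=1$.

By \eqref{Nlambda} and Lemma~\ref{lem:bc}(i), the field $u_\lambda+w$ then satisfies \eqref{weak} for all $\phi\in X_n$. We let $n\to\infty$ as in (i), along a subsequence on which $\lambda$ converges. This gives a weak solution $v_R=u_\lambda+w$. Finally, $\norm{u_\lambda-u_*}_R\le CR\,|\lambda-\lambda_*|=O(R^{-\infty})$.
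\end{proof}

\section{Estimates of the truncation error}\label{sec:error}

We now drop the nondegeneracy assumption and consider arbitrary weak solutions. The data $f$ and $h$ are fixed.

\begin{thm}\label{thm:error}
Let $R_j\to\infty$, and let $v_j$ be a weak solution of \eqref{trunc} in $\Omega_{R_j}$ of frequency $\kappa_j$, with $\sup_j\norm{v_j}_{R_j}<\infty$. Suppose that $\kappa_j\to\kappa_*$ and that $v_j\to u_*$ in distributions, where $(\kappa_*,u_*)$ is a regular flow. Then there are regular flows $(\tilde\kappa_j,u_j)$, with $u_j-u_*\to0$ in $X$, such that for every $N$
\begin{equation}\label{error}
\norm{\nabla v_j-\nabla u_j}_{L^2(\T\times\Omega_{R_j})}+\norm{v_j-u_j}_{L^2(\T\times\partial B_{R_j})}+|\kappa_j-\tilde\kappa_j|\le C_NR_j^{-N}.
\end{equation}
If all $\kappa_j$ equal $\kappa_*$, one can take $\tilde\kappa_j=\kappa_*$. If the data and all $v_j$ are steady, one can take $u_j$ steady.
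\end{thm}

By Theorem~\ref{thm:exist}(i), the bound on $\norm{v_j}_{R_j}$ is automatic when the flux is small.

\begin{proof}
Choose $M>1+\norm{\nabla u_*}_{L^2(\T\times\Omega)}+\sup_j\norm{\nabla v_j}_2$, and construct $\Pi$ and $u_\lambda$ accordingly. Since $Z$ is a finite-dimensional space of test functions,
\[
\lambda_j:=(\kappa_j,\Pi v_j)\to\lambda_* .
\]
Fix a large $j$, drop the index, and put $w=v-u_\lambda$. The choice of $\lambda$ gives
\begin{equation}\label{key}
\Pi w=\Pi v-\Pi u_\lambda=\Psi(\lambda).
\end{equation}

The forces acting on $v$ and $u_\lambda$ differ by an element of $Z$. Hence $w$ satisfies \eqref{high} with $\tau=\sigma=1$. By \eqref{sob} and Lemma~\ref{lem:bc}(i), we have $g_R[v]=G_R[v]$. Now take $U=u_\lambda$ in \eqref{energy} and insert \eqref{Nlambda} and \eqref{key}:
\[
\norm w_R^2+\Lambda\norm{\Pi w}_2^2\le\sfc(w,w,u_\lambda)+\bigl(G_R[v]-G_R[u_\lambda],w\bigr)_\partial+\bigl(G_R[u_\lambda]-\cB_R(u_\lambda,p_\lambda),w\bigr)_\partial .
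\]
We estimate the three terms by Lemma~\ref{lem:coerc} and by the two parts of Lemma~\ref{lem:bc}. The terms with $\Lambda$ cancel, and we are left with
\[
\bigl(\tfrac12-CR^{-1/4}\bigr)\norm w_R^2\le O(R^{-\infty})\norm w_R .
\]
Together with \eqref{key}, this shows that
\begin{equation}\label{backward}
\norm{v_j-u_{\lambda_j}}_{R_j}+|\Psi(\lambda_j)|=O(R_j^{-\infty}).
\end{equation}

It remains to remove the force $\Lambda\Psi(\lambda_j)$. The map $\Psi$ is real-analytic between finite-dimensional spaces, and $\Psi(\lambda_*)=0$. By the \L ojasiewicz inequality \cite{Lo}, there are $C,\theta>0$ with
\[
\dist\bigl(\lambda,\Psi^{-1}(0)\bigr)\le C|\Psi(\lambda)|^\theta\qquad\text{for $\lambda$ near }\lambda_* .
\]
So there are zeros $\tilde\lambda_j=(\tilde\kappa_j,\tilde b_j)$ of $\Psi$ with $|\lambda_j-\tilde\lambda_j|=O(R_j^{-\infty})$. The fields $u_j=u_{\tilde\lambda_j}$ solve \eqref{ext} with the force $f$. Moreover,
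\[
\norm{u_{\lambda_j}-u_j}_{R_j}\le CR_j\norm{u_{\lambda_j}-u_j}_X=O(R_j^{-\infty}).
\]
With \eqref{backward}, this proves \eqref{error}.

For a fixed frequency, apply the \L ojasiewicz inequality to the restriction of $\Psi$ to $\kappa=\kappa_*$. In the steady case, restrict $\Psi$ to steady $b$. The corresponding $u_\lambda$ are steady, by translation invariance and the local uniqueness in the implicit function theorem.
\end{proof}

For steady flow, the hypotheses of Theorem~\ref{thm:error} can be verified.

\begin{cor}\label{cor:steady}
Let $f$ and $h$ be steady with $|\Phi|\le\Phi_0$; for example, let $f=0$ and $h=-e_1$ for a body of any size. For each $N$ there are $C_N$ and $R_N$ with the following property. For $R\ge R_N$ and every steady weak solution $v$ of \eqref{trunc}, there is a steady regular flow $u$ with $\norm{v-u}_R\le C_NR^{-N}$.
\end{cor}

\begin{proof}
Otherwise there are $R_j\to\infty$ and steady weak solutions $v_j$ whose distance from all steady regular flows exceeds $jR_j^{-N}$. By Theorem~\ref{thm:exist}(i) and \eqref{sob}, a subsequence converges weakly to a steady solution with $u_*\in L^6$ and $\nabla u_*\in L^2$. By the theorem of Babenko and Galdi \cite[Theorem X.6.4]{Ga}, every such solution satisfies $u_*\in L^r$ for $2<r\le\infty$ and $\nabla u_*\in L^r$ for $4/3<r\le\infty$. Hence $u_*\cdot\nabla u_*\in Y$. Solutions of the Oseen problem with $u\in L^6$ and $\nabla u\in L^2$ are unique \cite[Section VII.1]{Ga}, so Proposition~\ref{prop:lin} shows that $u_*$ is regular. This contradicts Theorem~\ref{thm:error}.
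\end{proof}

\begin{rem}
If the frequency is fixed and $u_*$ is isolated in $H+X$, then $u_j=u_*$ for large $j$. For small smooth data, Proposition~\ref{prop:lin} and the contraction principle give a small regular flow $u_*$. Then \eqref{coerc} holds for $u=u_*$ and all $w$, with $\Lambda=0$. Inequality \eqref{energy} with $U=u_*$ first bounds $\norm{v-u_*}_R$, and then gives $\norm{v-u_*}_R=O(R^{-\infty})$ for every weak solution $v$. For such data this replaces the rate $R^{-1/2}$ of \cite{ES}, and the flux is allowed to depend on time.
\end{rem}

\end{document}
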